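\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\parity}{\mathrm{Parity}}
\newcommand{\reset}{\mathsf{reset}}
\newcommand{\pass}{\mathsf{pass}}
\newcommand{\carry}{\mathsf{carry}}
\newcommand{\adv}{\mathsf{advance}}

\title{Optimal Trade-offs between Bounds and Memory\\ in Games with Counters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In a game with counters, Eve has to satisfy a parity condition while keeping $k$ counters small.
Fijalkow, Horn, Kuperberg and Skrzypczak showed that over thin tree arenas of width $W$, she can do so with a memory independent of the value $N$ of the game, if she accepts a bound larger than $N$.

We determine the least such memory. With colors $0,\ldots,d$ it is $(k+m)!/m!$, where $m=\lceil d/2\rceil$, so it does not grow with the width. The best bound achievable with this memory is $\Theta(WN^k)$.
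For every larger amount of memory we find the exact exponent of $W$ in the best bound, over thin tree arenas, word arenas and finite arenas.
\end{abstract}

\section{Introduction}

This paper asks how much memory Eve needs in a game with counters, and which bound on the counters a given amount of memory buys.

\medskip
\textbf{Games with counters.}
These games give the semantics of the automata used in the theory of regular cost functions~\cite{Col09,CL10}. Constructions on such automata require strategies whose memory does not depend on the value of the game. In exchange, the strategies may be suboptimal, provided that the bound they ensure is a function of the value. Colcombet and L\"oding conjectured that this exchange is always possible, see~\cite{Col13}.

\medskip
\textbf{Known trade-offs.}
The exchange is possible for games of finite duration~\cite{CL10}, and Vanden Boom established it for B\"uchi conditions over chronological arenas~\cite{VB11}. Fijalkow, Horn, Kuperberg and Skrzypczak~\cite{FHKS} refuted the conjecture over finite arenas, and proved a trade-off over thin tree arenas of width $W$. For $k$ counters and colors $0,\ldots,d$, their strategies have
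\[
W\cdot 3^k\cdot k!\cdot \mathrm{mem}(d,k)
\]
memory states, where $\mathrm{mem}(1,k)=2\cdot k!$ and $\mathrm{mem}(d,k)=4\cdot\mathrm{mem}(d-2,k+1)$. The degree of their bound, as a polynomial in the value $N$, grows factorially with $d$. Trade-offs for a different model, parity games with costs, were studied by Weinert and Zimmermann~\cite{WZ}.

\medskip
\textbf{Contributions.}
We give the optimal form of the thin tree theorem of~\cite{FHKS}. Let $m=\lceil d/2\rceil$.
\begin{itemize}
\item A trade-off exists with $(k+m)!/m!$ memory states, and not with fewer.
\item The best bound with this memory is $\Theta(WN^k)$.
\item There are explicit thresholds $\mu_0<\mu_1<\cdots$ such that, for $\mu_j\le M<\mu_{j+1}$ and every large enough fixed $N$, the best bound with $M$ states is $\Theta(W^{1/(j+1)})$.
\end{itemize}
With $m=\lfloor d/2\rfloor$, all three statements hold over word arenas. The first and the third also hold over finite arenas with $W$ vertices, which measures by how much the conjecture fails there.

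\medskip
\textbf{Structure of this document.}
Section~\ref{sec:defs} fixes the terminology and Section~\ref{sec:results} states the results. Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:upper} the construction of the strategies.

\section{Definitions}
\label{sec:defs}

\textbf{Arenas.}
An arena is a directed graph $(V,E)$ without dead ends, with an initial vertex $v_0$. Each vertex belongs to Eve or to Adam. A play is an infinite path from $v_0$, in which the owner of the current vertex picks the next edge. We consider three classes of arenas.
\begin{itemize}
\item A \emph{finite arena of width $W$} has at most $W$ vertices.
\item In a \emph{word arena of width $W$}, each vertex has a depth in $\N$, each edge increases the depth by one, and at most $W$ vertices have any given depth.
\item In a \emph{thin tree arena of width $W$}, each vertex sits at a node of a thin tree, that is, of a prefix-closed subset of $\set{0,1}^*$ with countably many infinite branches. Each edge goes from a node to one of its children, and at most $W$ vertices sit at any given node.
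\end{itemize}
Word arenas are the thin tree arenas over the tree $0^*$.

\medskip
\textbf{Winning conditions.}
Each vertex has a color in $\set{0,\ldots,d}$, and $\parity$ is the set of plays where the largest color seen infinitely often is even. There are $k$ counters, initially $0$. Each edge increments, resets or leaves unchanged each counter. We write $B(N)$ for the set of plays where no counter ever exceeds $N$. A strategy of Eve \emph{ensures} a condition if every play consistent with it satisfies the condition. The \emph{value} of the game is the least $N$ such that Eve can ensure $B(N)\cap\parity$.

\medskip
\textbf{Finite-memory strategies.}
A strategy with $M$ memory states is given by an initial state, an update function $\set{1,\ldots,M}\times E\to\set{1,\ldots,M}$, and a next-move function, which picks an edge from a vertex of Eve and a memory state. The only result we use without proof is the following consequence of the positional determinacy of parity games.

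\begin{lemma}[{\cite[Lemma~1]{FHKS}}]
\label{lem:trivial}
If the value is at most $N$, then Eve ensures $B(N)\cap\parity$ with a strategy that depends only on the current vertex and the current counter values.
\end{lemma}

\section{The trade-off function}
\label{sec:results}

\subsection{Statement of the results}

Fix $k,d\ge1$ and one of the three classes of arenas. Let $\alpha_M(W,N)\in\N\cup\set{\infty}$ be the least $L$ such that, in every game of width $W$ and value at most $N$, some strategy with $M$ memory states ensures $B(L)\cap\parity$. Define
\[
\mu(k,m,j)=\sum_{s=0}^k\binom ks\,\frac{(m+s)!}{m!}\;j^{\,k-s},
\]
with $0^0=1$. This is the number of ways to distribute $k$ counters among $m+1$ lists and $j$ sets. We abbreviate it as $\mu_j$. The sequence $(\mu_j)_j$ is strictly increasing, and $\mu_0=(k+m)!/m!$.

In asymptotic notation, the constants depend only on $k$, $d$ and $j$. So does the meaning of ``large enough''.

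\begin{theorem}
\label{thm:main}
Consider thin tree arenas and $m=\lceil d/2\rceil$, or word arenas and $m=\lfloor d/2\rfloor$. For all large enough $W$ and $N$:
\begin{enumerate}
\item if $M<\mu_0$, then $\alpha_M(W,N)=\infty$;
\item $\alpha_{\mu_0}(W,N)=\Theta(W N^k)$;
\item if $\mu_j\le M<\mu_{j+1}$, then
\[
\Omega\big(N\cdot W^{\frac1{j+1}}\big)\ \le\ \alpha_M(W,N)\ \le\ O\big(N\cdot (W N^{k-1})^{\frac1{j+1}}\big).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:finite}
Consider finite arenas and $m=\lfloor d/2\rfloor$. Item~1 and the upper bound of item~3 still hold. If $\mu_j\le M<\mu_{j+1}$, then $\alpha_M(W,N)=\Omega(W^{1/(j+1)})$ for all large enough $W$ and $N$.
\end{theorem}

The upper bounds hold for all $W,N\ge1$. For one counter we have $\mu_j=m+1+j$, and Theorem~\ref{thm:main} gives $\alpha_M(W,N)=\Theta(N\cdot W^{1/(M-m)})$ for every $M>m$. For two counters and $m=1$, the thresholds are $6,11,18,27,\ldots$

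The exponential generating function of $\mu$ in the variable $k$ is $e^{jz}/(1-z)^{m+1}$. This gives the relations
\begin{align}
\mu(k,m,j)&=\textstyle\sum_{s}\binom ks\,\mu(s,m,j-1)&&(j\ge1),\label{eq:sets}\\
\mu(k,m,j)&=k\,\mu(k-1,m,j)+\mu(k,m-1,j)&&(m\ge1),\label{eq:lists}\\
\mu(k,0,j)&=k\,\mu(k-1,0,j)+j^k.\label{eq:last}
\end{align}

\subsection{The interplay with the conjecture}

The conjecture asks for a memory depending only on $k$ and $d$, and a bound depending only on $k$, $d$ and $N$. In the thin tree theorem of~\cite{FHKS}, both also depend on $W$. Theorem~\ref{thm:main} removes $W$ from the memory. It also shows that $W$ cannot then be removed from the bound, even over word arenas. However, for each $\varepsilon>0$, a memory depending only on $k$, $d$ and $\varepsilon$ achieves a bound of order $W^\varepsilon N^{1+\varepsilon}$.

\begin{remark}
The one-counter games of~\cite[Section~4]{FHKS} are stated to defeat $K+1$ memory states and the bound $L$ using $O(L^K)$ vertices, for fixed $K$. By Theorem~\ref{thm:finite}, $\Omega(L^{K+1})$ vertices are needed, so the lengths given there are too small. For $K=1$ this can be seen directly. Cut an arena of length $n$ into blocks of length $\sqrt n$, and reset once per block, as soon as this is possible without leaving the block. This uses two states and ensures a bound $O(\sqrt n)$. The conclusion of~\cite{FHKS} that the conjecture fails is unaffected, as Theorem~\ref{thm:finite} confirms.
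\end{remark}

\section{No better trade-off}
\label{sec:lower}

This section proves the lower bounds. In all our games Eve repeatedly chooses from a fixed set of options. A strategy \emph{omits} an option at a vertex if none of its memory states chooses it there. A strategy with few states has to omit options, and Adam exploits the omissions.

We first take $m=\lfloor d/2\rfloor$. The remaining case, thin tree arenas with $d$ odd, is treated in Subsection~\ref{subsec:thinlower}. Eve's strategies below are variants of the index appearance record~\cite{BLV}. Factorial lower bounds are classical for Muller and Streett games~\cite{DJW,Horn}, and nesting several scales in the arena is an idea from~\cite{FHKS}.

\subsection{A lower bound for every amount of memory}
\label{subsec:first}

Fix $j\ge0$ and $P\ge1$. A \emph{record} is a word containing each counter once, together with $m+j$ separators. The separators cut it into \emph{boxes}, numbered from $1$ to $m+j+1$. Boxes $m+1,\ldots,m+j$ are \emph{unordered} and the others are \emph{ordered}. An \emph{option} is a record up to permutations inside the unordered boxes. There are $\mu_j$ options.

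The game $G_{j,P}$ has \emph{positions} $x\in\set{1,\ldots,P}^j$, ordered lexicographically. We write $x_{\le g}$ for the first $g$ digits of $x$. The game starts at the largest position. Adam may wait as long as he likes, possibly forever, and may lower the position while waiting. He may also call a \emph{round}. In a round, Eve picks an option, and Adam answers with one of the following moves.
\begin{itemize}
\item $\reset(a)$, for a counter $a$ lying in some box $h$. This resets $a$ and increments the counters of all later boxes. If box $h$ is ordered, it also increments the counters that follow $a$ in this box.
\item $\pass(h)$, for $h\le m+j$. This increments the counters of all boxes after $h$.
\end{itemize}
Both are called moves \emph{in box $h$}. Adam also picks the next position $x'$. The table gives the color of the move and the constraint on $x'$. A move is unavailable if no $x'$ meets the constraint.
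\[
\begin{array}{l|l|l}
\text{box} & \ \reset & \ \pass\\ \hline
h\le m & \ \text{color }2(m-h)+1,\ \text{any }x'\ & \ \text{color }2(m-h)+2,\ \text{any }x'\\
m+g\ \ (1\le g\le j)\ & \ \text{color }1,\ x'_{\le g}\le x_{\le g} & \ \text{color }0,\ x'_{\le g}<x_{\le g}\\
m+j+1 & \ \text{color }0,\ x'=x &
\end{array}
\]
Formally, there is a waiting vertex of Adam and a vertex $u_x$ of Eve for each $x$. There is also a vertex of Adam for each pair (position, option), and for each triple (option, move, next position). A vertex of this last kind has the color of the move, and its incoming edges carry the counter actions. All other vertices have color $0$, and all other edges leave the counters unchanged. The arena has $O(P^j)$ vertices, and its colors are at most $\max(2m,1)$.

\begin{lemma}
\label{lem:eve}
The value of $G_{j,P}$ is at most $k+m+j$.
\end{lemma}

\begin{proof}
Eve keeps a record and plays the corresponding option. After $\reset(a)$ she moves $a$ to the end of the record. After $\pass(h)$ she moves the $h$th separator and all later ones to the end. Every increment moves the counter strictly to the left, and a counter moves to the right only when it is reset. This gives the bound.

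For the parity condition, we may assume that there are infinitely many rounds. Let $h$ be the first box in which Adam moves infinitely often, and consider a suffix without moves in earlier boxes. If $h$ is the last box, only color $0$ is seen. Otherwise, each $\reset$ in box $h$ removes a counter from this box, and only $\pass(h)$ adds counters to it. Hence $\pass(h)$ occurs infinitely often. This excludes $h=m+g$ with $g\ge1$, since $x_{\le g}$ would decrease infinitely often and never increase. So $h\le m$, and the largest color seen infinitely often is $2(m-h)+2$.
\qed\end{proof}

We now describe how Adam exploits the absence of an option $\pi$. The \emph{home} of a counter is $(h,p)$ if it is the $p$th entry of an ordered box $h$ of $\pi$, and $(h,1)$ if it lies in an unordered box $h$ of $\pi$. Let $\pi'\ne\pi$, and let $h$ be the first box where they differ. The \emph{$\pi$-reply} to $\pi'$ and its \emph{level} are defined as follows.
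\begin{itemize}
\item Suppose box $h$ is ordered. Let $p$ be the first place where the two lists differ, possibly because one has ended. If $\pi'$ has a counter $a'$ there, the reply is $\reset(a')$. Otherwise it is $\pass(h)$. The level is $(h,p)$.
\item Suppose box $h$ is unordered. If some counter $a'$ is in box $h$ of $\pi'$ but not of $\pi$, the reply is $\reset(a')$, of level $(h,2)$. Otherwise it is $\pass(h)$, of level $(h,1)$.
\end{itemize}
If $h$ is the last box, then the two lists have the same length, so the reply is a $\reset$. Levels are ordered lexicographically. A level is \emph{counting} if it is the home of a counter, and \emph{stalling} otherwise.

\begin{lemma}
\label{lem:reply}
A $\pi$-reply of level $\lambda$ resets no counter whose home is at most $\lambda$. If $\lambda$ is counting, the reply increments a counter whose home is $\lambda$. If $\lambda$ is stalling, the color of the reply is odd, and no $\pi$-reply of level at least $\lambda$ has a larger color.
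\end{lemma}

\begin{proof}
The two options agree before the difference, so the choice of $a'$ puts its home after $\lambda$.

Suppose $\lambda$ is counting. If box $h$ is ordered, then in $\pi'$ the counter with home $\lambda$ follows $a'$ or lies in a later box, so it is incremented. If box $h$ is unordered, then box $h$ of $\pi'$ is a proper subset of box $h$ of $\pi$. A counter in the difference lies in a later box of $\pi'$, so it is incremented.

Suppose $\lambda$ is stalling. Then the replies of level $\lambda$ are $\reset$ moves in a box that is not the last, and replies of greater level are in later boxes. The claim follows from the table.
\qed\end{proof}

For the rest of the section, fix a bound $L$ and put $\Lambda=(L+1)^k$.

\begin{corollary}
\label{cor:reply}
Consider a finite or infinite path from $v_0$ on which no counter exceeds $L$, and where Adam answers every round by a $\pi$-reply.
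\begin{enumerate}
\item If $\lambda$ is counting, a stretch of replies of level at least $\lambda$ contains at most $kL$ replies of level $\lambda$.
\item If box $h$ is ordered, a stretch of replies of level at least $(h,1)$ contains fewer than $\Lambda$ counting replies in box $h$.
\item If there are infinitely many rounds, the parity condition is violated.
\end{enumerate}
\end{corollary}

\begin{proof}
In item~1, each reply of level $\lambda$ increments a counter with home $\lambda$, and none of these counters is reset. For item~2, list the values of the counters of box $h$ of $\pi$ in order. This vector never decreases lexicographically, and each counting reply in box $h$ increases it. For item~3, the least level that occurs infinitely often is stalling by item~1, and we apply Lemma~\ref{lem:reply}.
\qed\end{proof}

\begin{lemma}
\label{lem:adam}
If $P=\mu_j\cdot(kL+2)$, then no strategy with fewer than $\mu_j$ states ensures $B(L)\cap\parity$ in $G_{j,P}$.
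\end{lemma}

\begin{proof}
Assume that $\sigma$ does. Label each position $x$ by an option omitted at $u_x$. There is a non-empty set $S$ of positions, all with the same label $\pi$, whose prefixes form a complete $(kL+2)$-ary tree of height $j$. This follows by induction on $j$: take such a set for each value of the first digit, and keep $kL+2$ of them that have the same label.

Adam goes to the largest position of $S$ and keeps calling rounds. He plays $\pi$-replies, and always picks the largest position of $S$ that the table allows. We check that he can always do so.

The $g$th digit takes the largest of its $kL+2$ possible values at the start, and after each reply in a box before $m+g$. It goes down to the next possible value at each reply of level $(m+g,1)$, and replies of greater level do not change it. By item~1 of Corollary~\ref{cor:reply}, it never runs out of values. So the play has infinitely many rounds, and item~3 gives a contradiction.
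\qed\end{proof}

For $j=0$ the arena does not depend on $L$, which gives $\alpha_M=\infty$ for $M<\mu_0$. For $M<\mu_{j+1}$, the game $G_{j+1,P}$ defeats the bound $L\ge1$ with $O(L^{j+1})$ vertices. This proves the lower bounds of Theorem~\ref{thm:finite}.

\medskip
To obtain a word arena, we unfold $G_{j,P}$ over the vertex set $V\times\N$. Then, for a parameter $s\ge1$, we replace each vertex by a path of $s$ copies. The edges of this path repeat the counter actions of the edges entering the vertex. The width is $O(P^j)$, and all counter values are multiplied by $s$. So the value is at most $s(k+m+j)$.

The proof of Lemma~\ref{lem:adam} now defeats the bound $sL$, with one change. We label $x$ by an option omitted at infinitely many of the vertices where Eve chooses at position $x$, and Adam times each round so that it takes place at such a vertex. Taking $s$ proportional to $N$ proves item~1 and the lower bound of item~3 in Theorem~\ref{thm:main} for word arenas.

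\subsection{A tight lower bound for the least memory}
\label{subsec:second}

\begin{lemma}
\label{lem:calendar}
For all $n,P\ge1$ and $L<Pn^k/k$, there is a game over a word arena of width $O(P)$ such that:
\begin{itemize}
\item its value is at most $(k+m)(2n+1)$,
\item no strategy with $\mu_0$ states ensures $B(L)\cap\parity$.
\end{itemize}
\end{lemma}

We start from the $\mu_0$ options for $j=0$, now called \emph{plain}. We add options that help Eve but cannot replace any plain one, so that a strategy with $\mu_0$ states has no room for them.

A plain option is \emph{flat} if all counters lie in its last box; we then list them as $a_1,\ldots,a_k$. The new options are the pairs $(\pi,p)$ with $\pi$ flat and $0\le p<k$. Against $\pi$ or $(\pi,p)$, Adam has the same $\reset$ and $\pass$ moves as before. He has one extra move in each of the following cases.
\begin{itemize}
\item Against a flat plain option, $\adv$ increments $a_k$ exactly $n$ times. It has color $0$.
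\item Against $(\pi,p)$ with $p\ge1$, $\carry(p)$ resets $a_{p+1}$ and increments $a_p$. It has color $0$.
\item Against $(\pi,0)$, $\carry(0)$ resets all counters. It has color $1$.
\end{itemize}

The depths are divided into \emph{slots} of $n+4$ steps, which is enough for one round. A \emph{day} consists of $\mu_0\Lambda$ slots, and a \emph{year} of $n^{k-1}$ days. The arena stores a position $x\in\set{1,\ldots,P}$, and whether Adam is \emph{idle}, \emph{busy} or \emph{tired}. Initially $x=P$ and he is idle.

In each slot Adam either waits or, unless he is tired, calls a round. When he waits while idle, he may lower $x$. The remaining rules are as follows.
\begin{itemize}
\item After a move in a box $h\le m$, he is idle and picks $x$ freely. The other moves leave $x$ unchanged.
\item After $\carry(0)$, he is idle.
\item After $\adv$, he is tired until the end of the day, and then busy.
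\item After any other move, he is busy.
\item At the end of each year, $x$ decreases by one unless he is idle. If $x$ reaches $0$, the play continues forever with color $0$ and no counter actions.
\end{itemize}
The width is $O(P)$, and Eve has one vertex for each slot and each $x$.

\begin{proof}[of Lemma~\ref{lem:calendar}]
\emph{The value.}
Eve keeps a record as in Lemma~\ref{lem:eve}, and the extra moves do not change it. Let $a_1,\ldots,a_k$ be the counters in the order of the record. The \emph{debt} $\delta(a)$ is the number of increments that $a$ has received from extra moves since it was last reset or moved to the left. If the record $\pi$ is flat and some debt exceeds $n$, Eve plays $(\pi,p)$ for the least $p$ with $\delta(a_{p+1})>n$. Otherwise she plays $\pi$.

An extra move only increments a counter of debt at most $n$, so debts never exceed $2n$. Between two resets, a counter moves to the left fewer than $k+m$ times. Hence no counter exceeds $(k+m)(2n+1)$.

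If there are infinitely many moves in boxes $h\le m$, the parity condition holds as in Lemma~\ref{lem:eve}. Otherwise, consider a suffix without such moves. It suffices to show that $\carry(0)$ occurs finitely often. Let
\[
\Psi=\sum_{p=1}^k\delta(a_p)\,n^{k-p}.
\]
An $\adv$ adds $n$ to $\Psi$. No other move increases $\Psi$: a counter that changes place loses its debt, and $\carry(p)$ removes at least as much as it adds. The move $\carry(0)$ happens only when $\Psi>n^k$, and it sets $\Psi$ to $0$. So between two consecutive moves $\carry(0)$, Adam plays $\adv$ on more than $n^{k-1}$ days. Thus a year ends while he is not idle, and $x$ decreases. This happens at most $P$ times in the suffix.

\smallskip
\emph{The lower bound.}
For a plain option $\pi$, we extend the $\pi$-replies to the options $(\pi',p)$. If $\pi'\neq\pi$ and the $\pi$-reply to $\pi'$ has level at most $(m+1,p)$, Adam uses that reply. Otherwise $\pi$ is flat and has the same first $p$ counters as $\pi'$. He then replies $\carry(p)$, with level $(m+1,p)$. This level is counting for $p\ge1$ and stalling for $p=0$. The assertions of Lemma~\ref{lem:reply} remain true, hence so does Corollary~\ref{cor:reply}.

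Assume that a strategy with $\mu_0$ states ensures $B(L)\cap\parity$. For a plain option $\pi$, call a day \emph{$(x,\pi)$-bad} if $\pi$ is omitted at position $x$ in at least $\Lambda$ of its slots.

\smallskip
\emph{Case A: for some $x$ and $\pi$, infinitely many days are $(x,\pi)$-bad.}
Adam waits at position $x$, idle, for such a day. He calls rounds in the slots where $\pi$ is omitted and plays $\pi$-replies, until he is idle again. The replies that leave him busy are counting replies in the last box. So by item~2 of Corollary~\ref{cor:reply} he is idle after at most $\Lambda$ rounds. He keeps the position $x$ and repeats this forever, contradicting item~3.

\smallskip
\emph{Case B: from some day on, no day is bad.}
Then for each $x$, every later day has a slot where no plain option is omitted. In such a slot, all $\mu_0$ memory states choose plain options. Adam waits at position $P$ for the start of a late enough year. From then on he calls one round a day, in such a slot.

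If Eve's option is flat, he plays $\adv$. If not, he resets a counter in a box $h\le m$, picks $x=P$, and starts over. Starting over produces an odd color, and all other colors in this play are $0$. So he starts over finitely many times. After the last time, he plays $\adv$ every day for $P$ years. This makes $Pn^k>kL$ increments without a reset, a contradiction.
\qed\end{proof}

Taking $P$ proportional to $W$ and $n$ proportional to $N$ gives the lower bound of item~2 in Theorem~\ref{thm:main} for word arenas.

\subsection{Extending to thin tree arenas}
\label{subsec:thinlower}

For even $d$ there is nothing more to prove. Let $d$ be odd and $m=(d+1)/2$. The two word arenas above then use one forbidden color, $d+1$, and only for the move $\pass(1)$. We simulate this color by branching.

Let $K=\mu_j\Lambda$, where $j=0$ for the second game. Let $T$ be the thin tree of all words with at most $K$ letters $1$. The new vertices are the pairs $(v,u)$ such that $u\in T$ and $|u|$ is the depth of $v$. The edges come from those of the word arena:
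\begin{itemize}
\item an edge by which Adam selects $\pass(1)$ appends $1$ to $u$;
\item an edge along which he waits (while idle, in the second game) appends a letter of his choice;
\item every other edge appends $0$.
\end{itemize}
Edges leaving $T$ are deleted, and color $d+1$ is replaced by $0$. The width is unchanged. Every play projects to a play of the word arena with finitely many moves $\pass(1)$, so the value does not increase.

Assume that a strategy has the memory and ensures the bound excluded above. A \emph{track} is a set $u0^*\subseteq T$, where $u$ is empty or ends with $1$. Over a track, the arena is a suffix of the word arena. By waiting, Adam can reach any descendant of the current node.

In the second game, if some track falls under Case~B, then Adam goes there and plays as in Case~B, which never uses $\pass(1)$. Otherwise, in both games, our proofs assign to each track an option $\pi$, called its \emph{type}. They also provide a set $S$ or a position $x$, with which Adam can keep playing $\pi$-replies as long as he stays on the track.

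Let $Z_\pi^0=T$. Let $Z_\pi^{i+1}$ be the set of nodes that have a descendant $u$, possibly the node itself, such that $u$ is on a track of type $\pi$ and $u0^*10^*\subseteq Z_\pi^i$. These sets are closed under taking ancestors. We claim that for every family of natural numbers $(i_\pi)_\pi$, a node $u$ with at most $K-\sum_\pi i_\pi$ letters $1$ belongs to $Z_\pi^{i_\pi}$ for some $\pi$.

This is clear if some $i_\pi$ is $0$. Otherwise, let $\pi$ be the type of the track of $u$. By induction on the sum, each node of $u0^*10^*$ lies in $Z_\pi^{i_\pi-1}$, or in $Z_{\pi'}^{i_{\pi'}}$ for some $\pi'\ne\pi$. If the second alternative ever occurs, then $u\in Z_{\pi'}^{i_{\pi'}}$. If it does not, then $u\in Z_\pi^{i_\pi}$. The claim follows.

Hence the root lies in $Z_\pi^\Lambda$ for some $\pi$. At the start and after each $\pass(1)$, Adam takes the largest position and waits until he reaches the descendant given by the definition of $Z_\pi^i$. There he resumes his $\pi$-replies. He can do this as long as he has played fewer than $\Lambda$ moves $\pass(1)$. These moves are counting replies in box $1$, so by item~2 of Corollary~\ref{cor:reply} there are never $\Lambda$ of them. The play has infinitely many rounds, contradicting item~3.

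This completes the proof of the lower bounds.

\section{Existence of the trade-off}
\label{sec:upper}

The upper bounds of Theorems~\ref{thm:main} and~\ref{thm:finite} all follow from the next statement.

\begin{theorem}
\label{thm:upper}
Let $m=\lceil d/2\rceil$ for thin tree arenas, and $m=\lfloor d/2\rfloor$ for word arenas and finite arenas. Let $j\ge0$ and $n=N+1$. In every game of width $W$ and value at most $N$, Eve has a strategy with $\mu_j$ states ensuring $B(L)\cap\parity$, where $L=O\big(n\,(Wn^{k-1})^{1/(j+1)}\big)$.
\end{theorem}

Eve will imitate the strategy of Lemma~\ref{lem:trivial}, keeping only a few counter valuations at each vertex. Playing as if the counters had their worst values goes back to~\cite{CL10}, and cycling through subgoals to~\cite{Zie98,DJW}. Lemma~\ref{lem:slices} below adapts the slices of~\cite{VB11}. Lemma~\ref{lem:peel} refines the ranks of~\cite{KV97}, which are also used in~\cite{FHKS}.

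Unlike~\cite{FHKS}, we do not turn colors into new counters. We bound separately the number of increments before the first reset, because only this quantity accumulates when strategies are run one after the other.

\subsection{Pieces, controllers and layers}

From now on colors are on edges: an edge gets the color of its target.

\medskip
\textbf{Pieces.}
A finite arena or a word arena forms a single \emph{piece}, and we put $D=d$. For a thin tree arena we use a standard decomposition (compare~\cite{BIS13}). Enumerate the infinite branches. For a node that lies on an infinite branch, its \emph{main child} is its child on the first such branch. The $i$th branch eventually separates from all earlier ones, and from then on it follows main children.

The maximal paths along main children partition the tree. The vertices sitting on one such path form a piece. A piece has at most $W$ vertices of each depth, and every play changes piece finitely often. We recolor the edges between different pieces with $D=2m$, which does not change the set $\parity$. In all cases, the colors are at most $D$ and $\lfloor D/2\rfloor=m$.

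\medskip
\textbf{Configurations.}
Take the strategy of Lemma~\ref{lem:trivial}. A \emph{configuration} is a pair of a vertex and a counter valuation that is reachable under this strategy. Let $H_\star$ be the graph of configurations, with the moves consistent with the strategy as edges. Every infinite path of $H_\star$ satisfies the parity condition. A path that does not reset a counter increments it at most $N$ times.

Below, $H$ is a subgraph of $H_\star$, possibly with dead ends, and $[H]$ is the set of vertices underlying its configurations. A set of configurations of $H$ is identified with the subgraph of $H$ that it induces. It is \emph{closed} if no edge of $H$ leaves it.

In the class of finite arenas, the \emph{weight} $w(H)$ is the cardinality of $[H]$. In the other two classes, it is the largest number of infinite paths of $H$ that lie in one piece and have pairwise disjoint projections on the arena. The weight is monotone and at most $W$. If subgraphs of $H$ lie in one piece and have disjoint projections, their weights sum to at most $w(H)$.

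\medskip
\textbf{Controllers.}
A \emph{controller} for $H$ has a set of states, each labelled by a configuration of $H$ and thereby lying over a vertex. It has one initial state over each vertex of $[H]$. For each state, and each edge of $H$ leaving its label and lying over $(v,v')$, it has one transition to a state over $v'$. The label of the new state need not be the target of this edge of $H$.

The \emph{size} of a controller is the largest number of states over one vertex. A \emph{run} is the path of the arena described by a sequence of transitions from an initial state. The controller is \emph{sound} if its infinite runs satisfy the parity condition.

Given a set $C$ of counters, the \emph{cost} is the supremum, over $a\in C$, of the number of increments of $a$ in a factor of a run without reset of $a$. The \emph{initial cost} is defined in the same way with prefixes instead of factors.

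When we combine controllers, a run consists of \emph{segments}, which are runs of the components, separated by single edges. We use the following observation throughout.
\begin{quote}
$(\ast)$ A factor of a run meets each segment in a prefix, except possibly the first segment it meets. So each segment contributes at most its initial cost plus one, except the first, which contributes at most its cost plus one. For a prefix of a run there is no exception.
\end{quote}

\textbf{Layers.}
A \emph{layering} of $H$ is a sequence of subgraphs $H_0,H_1,\ldots$, possibly empty, with two properties:
\begin{itemize}
\item the sets $[H_i]$ partition $[H]$;
\item every edge of $H$ leaving a configuration of $H_i$ either belongs to $H_i$, or ends over a vertex of $[H_{i'}]$ for some $i'<i$.
\end{itemize}
Controllers for the layers can be \emph{glued} into a controller for $H$: on an edge outside the current layer, go to the initial state over the new vertex. The size is the largest size of a component. A run goes through layers of decreasing index, so gluing preserves soundness.

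Closed sets $X_0\subseteq X_1\subseteq\cdots$ covering $H$ induce a layering. Its layer $H_i$ consists of the configurations of $X_i$ that do not lie over $[X_{i-1}]$, where $X_{-1}=\emptyset$.

\begin{lemma}
\label{lem:slices}
If $H$ lies in one piece and has weight $0$, then it has a layering for which every run of a glued controller is finite and has at most two segments.
\end{lemma}

\begin{proof}
In a finite arena $H$ is empty. Otherwise $H$ is finitely branching and has no infinite path. By K\"onig's lemma, each configuration has finitely many descendants.

Put $t_0=0$. Let $X_i$ be the finite closed set of configurations reachable from those of depth less than $t_i$. Choose $t_{i+1}>t_i$ larger than all depths in $X_i$. Consider the induced layering. A run starting at a depth in $[t_{i-1},t_i)$ starts in a layer of index at most $i$, and is too deep to meet the layers of index less than $i-1$. The layers are finite and the depth increases along a run, so the run is finite.
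\qed\end{proof}

\begin{lemma}
\label{lem:peel}
Let $H$ lie in one piece and have colors at most $c$, with $c$ odd. For every real $\theta\ge1$, it has a layering with at most $2w(H)/\theta+1$ layers, each of which has weight less than $\theta$ or has no edge of color $c$.
\end{lemma}

\begin{proof}
If $w(H)<\theta$, one layer suffices. Otherwise we find closed sets $Z\subseteq Y$ such that $w(Z)<\theta\le w(Y)$, and no edge inside $Y\setminus Z$ has color $c$.

In a finite arena, let $Z$ be a maximal closed set of weight less than $\theta$. In the other classes, consider the closed sets of weight less than $\theta$, and take one containing as many pairwise disjoint infinite paths as possible. Here the paths are only required to share no configuration, and there are at most $Wn^k$ of them. Obtain $Z$ by adding every configuration from which all infinite paths meet this set. Then $Z$ is closed. Each infinite path in $Z$ has a suffix in the original set, so neither the weight nor the number of disjoint paths has changed. Moreover, every configuration outside $Z$ starts an infinite path that avoids $Z$.

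In both cases the complement of $Z$ is non-empty. It contains a configuration $q$ from which no path avoiding $Z$ uses color $c$. Otherwise we could build a path that sees $c$ infinitely often, violating the parity condition. Let $Y$ consist of $Z$ and all configurations reachable from $q$. It is closed, and no edge inside $Y\setminus Z$ has color $c$. It is strictly larger than $Z$, and in the second case it contains one more disjoint infinite path. So $w(Y)\ge\theta$ by the choice of $Z$.

The first two layers are $Z$, and the configurations of $Y$ that do not lie over $[Z]$. Now delete all configurations lying over $[Y]$. The remaining graph has weight at most $w(H)-\theta$, and provides the further layers by induction. An edge from it to a deleted configuration ends over one of the first two layers, as required.
\qed\end{proof}

\subsection{Constructing the controllers}

Fix a real number $\beta\ge1$. To handle counters that are temporarily never reset, we give the induction an additional parameter $f:E\to\N$. The \emph{load} of a path is the sum of $f$ along it.

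\begin{lemma}
\label{lem:main}
Let $j\ge0$ and $0\le c\le D$. Let $H$ have colors at most $c$ and weight at most $w$, for a real $w\ge1$. Let $C$ be a set of $\ell$ counters. Suppose that every path of $H$ has load at most $r\in\N$, and define the \emph{volume}
\[
\Phi=(r+1)\,w\,n^\ell .
\]
Then $H$ has a sound controller of size at most $\mu(\ell,\lfloor c/2\rfloor,j)$ such that:
\begin{itemize}
\item every run has load $O(r)$,
\item the initial cost is $O(n+\Phi/\beta^j)$,
\item the cost is $O(n\beta+\Phi/\beta^j)$.
\end{itemize}
For $c=0$, everything except soundness holds without the assumption on colors. The constants depend only on $j$, $\ell$ and $c$.
\end{lemma}

\begin{proof}
We use induction on $j$, and for fixed $j$ on $\ell+c$. Call an instance \emph{small} if $j\ge1$ and $\Phi\le n\beta^j$. For given $j$, $\ell$ and $c$ we treat four cases in order, and each may use the earlier ones.

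Note that if $r=0$, then every edge of $H$ has load $0$, and so does every run. If $\ell=0$ there are no costs, so we assume $\ell\ge1$ when estimating them.

\medskip
\emph{Case 1: the instance is small.}
For $A\subseteq C$, let $H^A$ be $H$ without the edges that reset a counter of $A$. Put $f_\emptyset=f$, and for $A\ne\emptyset$ put
\[
f_A(e)=n\,f(e)+(r+1)\cdot|\set{a\in A\mid e\text{ increments }a}| .
\]
For $A\neq\emptyset$, paths of $H^A$ have $f_A$-load less than $(\ell+1)\,n\,(r+1)$.

We apply the induction hypothesis for $j-1$ to $H^A$, the counters $C\setminus A$ and the function $f_A$. For every $A$ the volume is at most $(\ell+1)\Phi=O(n\beta^j)$. So we obtain a controller whose cost on $C\setminus A$ is $O(n\beta)$. By the bound on the $f_A$-load, its runs have $f$-load $O(r+1)$ and increment each counter of $A$ only $O(n)$ times.

The combined controller starts with $A=C$. When an edge resets some counters of $A$, it removes them from $A$ and goes to the initial state of the new component over the new vertex. Its size is at most $\mu(\ell,\lfloor c/2\rfloor,j)$ by~\eqref{eq:sets}.

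A run has at most $\ell+1$ segments. So the controller is sound and has cost $O(n\beta)$. Each separating edge has load at most $r$, so runs have load $O(r+1)$, hence $O(r)$. Finally, a counter stays in $A$ until its first reset, so the initial cost is $O(n)$.

\medskip
\emph{Case 2: $r=0$ and $c$ is even.}
If $\ell=c=0$, take one state over each vertex of $[H]$, with any label over this vertex. Otherwise, the induction hypothesis provides the following components, all for instances of volume $\Phi$.
\begin{itemize}
\item For each $a\in C$, a controller for $H^{\set a}$ and the counters $C\setminus\set a$. The load is the number of increments of $a$, which is at most $N$ on the paths of $H^{\set a}$.
\item If $c\ge2$, a controller for $H$ without its edges of color $c$, with the color bound $c-1$ and the counters $C$.
\end{itemize}
A run of the component for $a$ increments $a$ only $O(n)$ times. So each component has the required costs on all of $C$.

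Arrange the components in a cycle. On an edge missing from the graph of the current component, go to the initial state of the next one. The size is as required by~\eqref{eq:lists} and~\eqref{eq:last}. A run with infinitely many segments sees color $c$ infinitely often, so the controller is sound. The component for $a$ is left only by a reset of $a$. Thus a factor without such a reset meets at most $\ell+1$ segments, and $(\ast)$ gives the costs.

\medskip
\emph{Case 3: $r=0$, $c$ is odd, and the instance is not small.}
Edges between pieces have an even color $D>c$, so $H$ contains none. We may therefore treat each piece separately.

Let $\theta=\max(1,\beta^jn^{1-\ell})$ if $j\ge1$, and $\theta=1$ if $j=0$. Since the instance is not small, $\theta\le w$. Take the layering of Lemma~\ref{lem:peel}, and put $w_i=\max(\theta,w(H_i))$. Then
\[
\textstyle\sum_i w_i\le\theta\,(2w/\theta+1)+w\le4w .
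\]
Each layer $H_i$ has a controller satisfying the conclusion of the lemma for the weight bound $w_i$:
\begin{itemize}
\item If $H_i$ has no edge of color $c$, use the induction hypothesis for $c-1$.
\item If $w(H_i)<\theta$ and $\theta>1$, then $j\ge1$ and $w_in^\ell=n\beta^j$, so Case~1 applies.
\item If $w(H_i)<\theta=1$, split $H_i$ by Lemma~\ref{lem:slices}. Apply to its layers the induction hypothesis for $c=0$, without the assumption on colors, and glue. Runs have at most two segments, which gives the costs. They are finite, which gives soundness. The size is at most $\mu(\ell,0,j)$.
\end{itemize}
We glue these controllers. For $\ell\ge1$ we have $w_in^\ell/\beta^j\ge n$, so the initial cost for $H_i$ is $O(w_in^\ell/\beta^j)$. These bounds sum to $O(\Phi/\beta^j)$, and $(\ast)$ gives both costs.

\medskip
\emph{Case 4: $r\ge1$ and the instance is not small.}
Let $t=\max(1,\lfloor n\beta^j/(wn^\ell)\rfloor)$ if $j\ge1$, and $t=1$ if $j=0$. Since the instance is not small, $t\le r$.

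Let $b(q)\le r$ be the largest load of a path of $H$ from $q$. An edge $e$ from $q$ to $q'$ satisfies $f(e)\le b(q)-b(q')$. Hence the sets $X_i=\set{q\mid b(q)<(i+1)t}$, for $0\le i\le\lfloor r/t\rfloor$, are closed. They induce a layering with at most $2r/t$ layers.

On $H_i$ we have $it\le b<(i+1)t$, so its paths have load at most $t-1$. This gives an instance of volume $twn^\ell$. It is small if $t>1$, and has load bound $0$ if $t=1$. So the previous cases provide a controller for each layer, and we glue them.

The segments of a run have total load $(2r/t)\cdot O(t)=O(r)$. Every configuration over $[H_{i'}]$ satisfies $b\ge i't$. So a separating edge from layer $i$ to layer $i'<i$ has load at most $(i+1-i')t\le2(i-i')t$. These loads sum to at most $2r$.

For $\ell\ge1$ we have $twn^\ell/\beta^j\ge n/2$, so the initial cost for each layer is $O(twn^\ell/\beta^j)$. These bounds sum to $O(\Phi/\beta^j)$, and $(\ast)$ gives both costs.

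\medskip
For $c=0$, only Cases~1, 2 and~4 arise. They call only instances with $c=0$, and use the assumption on colors only for soundness. This proves the additional assertion.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:upper}]
Apply Lemma~\ref{lem:main} to $H_\star$ and all $k$ counters, with $c=D$, $w=W$, $f=0$, $r=0$ and $\beta=(Wn^{k-1})^{1/(j+1)}$. Then $\Phi/\beta^j=n\beta$. We obtain a sound controller of size at most $\mu_j$ and cost $O(n\beta)$.

Number the states over each vertex from $1$ to at most $\mu_j$, and use these numbers as memory states. The strategy starts in the initial state over $v_0$ and is updated by the transitions. At a vertex of Eve, the label of the current state has exactly one outgoing edge in $H_\star$, and she plays the underlying move. At a vertex of Adam, the label has an outgoing edge over each of his moves. So every play consistent with this strategy is a run. It satisfies the parity condition, and its counter values are bounded by the cost.
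\qed\end{proof}

\section*{Conclusion}

Over thin tree arenas and word arenas, we determined the least memory that allows a trade-off, and the best bound for this memory up to a constant factor. For every larger memory we determined the exponent of the width, also over finite arenas. With one counter, the bounds of Theorem~\ref{thm:main} match in both $W$ and $N$ for every amount of memory.

One gap remains in that theorem. For $k\ge2$ and $M>\mu_0$, with $\mu_j\le M<\mu_{j+1}$, we only place the exponent of $N$ between $1$ and $1+(k-1)/(j+1)$.

\begin{thebibliography}{99}

\bibitem{BIS13}
M.~Boja{\'n}czyk, T.~Idziaszek, and M.~Skrzypczak.
Regular languages of thin trees.
In \emph{STACS}, pages 562--573, 2013.

\bibitem{BLV}
N.~Buhrke, H.~Lescow, and J.~V{\"o}ge.
Strategy construction in infinite games with Streett and Rabin chain winning conditions.
In \emph{TACAS}, 1996.

\bibitem{Col09}
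T.~Colcombet.
The theory of stabilisation monoids and regular cost functions.
In \emph{ICALP (2)}, pages 139--150, 2009.

\bibitem{Col13}
T.~Colcombet.
Fonctions r{\'e}guli{\`e}res de co{\^u}t.
Habilitation thesis, 2013.

\bibitem{CL10}
T.~Colcombet and C.~L{\"o}ding.
Regular cost functions over finite trees.
In \emph{LICS}, pages 70--79, 2010.

\bibitem{DJW}
S.~Dziembowski, M.~Jurdzi{\'n}ski, and I.~Walukiewicz.
How much memory is needed to win infinite games?
In \emph{LICS}, pages 99--110, 1997.

\bibitem{FHKS}
N.~Fijalkow, F.~Horn, D.~Kuperberg, and M.~Skrzypczak.
Trading bounds for memory in games with counters.
In \emph{ICALP (2)}, 2015. Cited from arXiv:1709.03121.

\bibitem{Horn}
F.~Horn.
Dicing on the Streett.
\emph{Information Processing Letters}, 104(1):1--9, 2007.

\bibitem{KV97}
O.~Kupferman and M.~Y. Vardi.
Weak alternating automata are not that weak.
In \emph{ISTCS}, pages 147--158, 1997.

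\bibitem{VB11}
M.~Vanden Boom.
Weak cost monadic logic over infinite trees.
In \emph{MFCS}, pages 580--591, 2011.

\bibitem{WZ}
A.~Weinert and M.~Zimmermann.
Easy to win, hard to master: optimal strategies in parity games with costs.
arXiv:1604.05543, 2016.

\bibitem{Zie98}
W.~Zielonka.
Infinite games on finitely coloured graphs with applications to automata on infinite trees.
\emph{Theoretical Computer Science}, 200:135--183, 1998.

\end{thebibliography}

\end{document}
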